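# Forward–backward equations driven by a marked point process: existence without structure conditions, with an application to mean field games

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study fully coupled multidimensional forward–backward stochastic differential equations with random coefficients on an arbitrary bounded interval. If the noise is a marked point process with atomless marks, we prove that continuity and growth bounds on the coefficients suffice for the existence of a solution adapted to the noise. No monotonicity, nondegeneracy, Markov property or smallness is assumed. The condition on the marks is necessary, even for bounded smooth coefficients. The Brownian analogue is false: a Markovian equation with bounded smooth coefficients, whose diffusion coefficient does not involve the backward unknowns, may have no strong solution, and even no weak solution. We deduce exactly which point processes with an intensity, and which Lévy processes, guarantee strong equilibria when they act as the common noise of a finite-state mean field game.

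## 1. Introduction

By Schauder's theorem, the boundary value problem
$$\dot x=b(t,x,y),\qquad \dot y=-f(t,x,y),\qquad x(0)=x_0,\qquad y(T)=g(x(T))$$
has a solution for every $T$ when $b,f,g$ are bounded and continuous. Its stochastic counterpart, the forward–backward stochastic differential equation (FBSDE), describes optimal controls and equilibria of games. There compactness is lost, and the known existence results for solutions adapted to the noise require some structure. This may be a short horizon or weak coupling (Antonelli [1], Pardoux and Tang [24]), or deterministic coefficients and a nondegenerate diffusion (Ma, Protter and Yong [18], Delarue [11]). It may also be monotonicity (Hu and Peng [14], Peng and Wu [25], and Wu [29] with jumps), order preservation [2], or a condition which keeps a decoupling field Lipschitz [19]. Weak solutions, which may use additional randomness, are studied in [3, 21].

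The usual unsolvable equations do not tell whether such structure is needed. They have unbounded data or a diffusion coefficient involving $Z$ (see [20]), or else irregular coefficients, as in [8, 9]. This leaves a basic question, to our knowledge unanswered: *does an FBSDE with bounded regular coefficients always have a solution?*

We show that the answer depends on the noise. Our starting point is the work of Confortola, Fuhrman and Jacod [10], who reduced Lipschitz backward equations driven by a marked point process to ordinary differential equations indexed by the history of the process. For a coupled system this reduction gives boundary value problems, whose solutions are not unique and cannot be chosen continuously in the data. We therefore propagate the set of all possible post-jump values, and obtain differential inclusions. When the marks have no atoms these inclusions are convex, and they can be solved.

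We prove three theorems on FBSDEs. The first gives existence for atomless marks, with merely continuous coefficients, all of which may depend on $(X,Y,Z)$. The second shows that any atom destroys this property. The third answers the question negatively for Brownian motion, for strong and for weak solutions. As an application, we obtain the same dichotomy for mean field games with common noise.

Several ideas come from game theory. Backward induction on sets of continuation values, convexified by a public signal or by atomless moves of nature, is used by Mertens and Parthasarathy [22], Harris, Reny and Robson [12], and He and Sun [13]; see also Simon and Zame [28]. Levy [17] uses differential inclusions for games in continuous time. Our counter-examples rely on oscillations whose frequency is tuned to the error they are meant to reduce, a device found in Rath, Sun and Yamashige [26].

Section 2 contains the setting and the statements. The reduction to differential inclusions is in Section 3, and the basic counter-example in Section 4. The main results are proved in Section 5, and Section 6 deals with mean field games.

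## 2. Main results

### 2.1. The setting

Let $(S_n,\xi_n)_{n\ge1}$ be a marked point process with almost surely finitely many points in $(0,T]$ and marks in a Lusin space $E$. Enlarging $E$ and applying a Borel isomorphism, we may take $E=\mathbb R$. We write $\mu$ for the associated random measure and $(\mathcal F_t)$ for its completed natural filtration.

A *history* is a finite sequence $D=((t_1,e_1),\dots,(t_n,e_n))$ with $0<t_1<\dots<t_n\le T$. Let $\mathbb H_n$ be the set of histories of length $n$, and $\mathbb H=\bigcup_{n\ge0}\mathbb H_n$. We put $t_D=t_n$ and $t_\emptyset=0$. For $t>t_D$, the history $D\oplus(t,e)$ is $D$ followed by $(t,e)$.

Let $D_t$ and $D_{t-}$ be the histories of $\mu$ on $(0,t]$ and $(0,t)$. Up to null sets, predictable processes are Borel functions of $(D_{t-},t)$, and $\mathcal F_T$-measurable variables are Borel functions of $D_T$. Likewise, on $\{S_n\le T\}$, the $\mathcal F_{S_n}$-measurable variables are Borel functions of $D_{S_n}$. See [15] and [10, Section 4.1].

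**Assumption (A).** The compensator of $\mu$ is
$$\nu(dt,de)=\lambda(D_{t-},t)\,\phi(D_{t-},t,de)\,dt,$$
where $\phi$ is a Borel probability kernel, $\lambda$ is Borel with values in $[0,\infty)$, and $\int_0^T\lambda(D,t)\,dt<\infty$ for every $D$.

This is the standing assumption of [10] in the case where an intensity exists. We abbreviate $\lambda_t=\lambda(D_{t-},t)$ and $\phi_t=\phi(D_{t-},t,\cdot)$.

The marks are called *diffuse* if $\phi_t$ has no atom for $\mathbb P(d\omega)\lambda_t\,dt$-almost all $(\omega,t)$. In that case we always take a version of $\phi$ which has no atom for any $(D,t)$.

### 2.2. The forward–backward equation

The unknowns are $X$, with values in $\mathbb R^d$, and $Y$ and $Z$, with values in $\mathbb R^k$. With $\Xi_s(e)=(X_{s-},Y_{s-},Z_s(e))$, the equation is
$$
\begin{aligned}
X_t&=x_0+\int_0^t\!\!\int_E b(s,e,\Xi_s(e))\,\phi_s(de)\,ds+\int_{(0,t]}\int_E\gamma(s,e,\Xi_s(e))\,\mu(ds,de),\\
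Y_t&=g(X_T)+\int_t^T\!\!\int_E f(s,e,\Xi_s(e))\,\phi_s(de)\,ds-\int_{(t,T]}\int_EZ_s(e)\,(\mu-\nu)(ds,de).
\end{aligned}\tag{2.1}
$$
The coefficients $b,\gamma,f$ also depend on $D_{s-}$, and $g$ on $D_T$. The dependence on $Z$ is the one called type I in [10].

**Assumption (B).** The functions $b,\gamma,f$ of $(D,t,e,x,y,z)$ and $g$ of $(D,x)$ are Borel, and continuous in $(x,y,z)$. For some constant $K>0$,
$$|g|\le K,\qquad |f|\le K(1+|y|+|z|),\qquad |b|\le K(1+|x|+|y|+|z|).$$

A *solution* consists of càdlàg adapted processes $X,Y$ and a predictable function $Z$ such that, almost surely, the integrals converge absolutely and (2.1) holds for all $t$. We also require $\int Z\,d(\mu-\nu)$ to be a martingale.

If $\gamma=0$ and $b,f$ do not depend on $(e,z)$, any solution satisfies
$$X_t=x_0+\int_0^tb(s,X_s,Y_s)\,ds,\qquad Y_t=\mathbb E\Big(g(X_T)+\int_t^Tf(s,X_s,Y_s)\,ds\,\Big|\,\mathcal F_t\Big).\tag{2.2}$$
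This equation makes sense in any filtration, with $b,f$ predictable and $g$ measurable at time $T$. All filtrations satisfy the usual conditions, and we take càdlàg versions of martingales.

A function is $C_b^\infty$ if it is bounded together with each of its derivatives. The coefficients of (2.2) are called *smooth* if they are $C_b^\infty$ in $(x,y)$, with bounds independent of $(\omega,t)$.

### 2.3. Statement of the main results

**Theorem 1.** *Assume* (A) *and* (B)*, and that the marks are diffuse. Then for every $x_0$ equation* (2.1) *has a solution, with $Y$ and $Z$ bounded.*

The bound on $g$ cannot be replaced by linear growth: take $T=1$, $b=y$, $f=\gamma=0$, $g(x)=x$ and $x_0=1$. Uniqueness fails already for deterministic equations. The condition on the marks is also sharp.

**Theorem 2.** *Assume* (A)*, and that the marks are not diffuse. Then there is an equation* (2.2)*, with $d=k=4$ and smooth coefficients, which has no solution.*

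Theorem 2 applies to the standard Poisson process. On the other hand, any marks become diffuse when an independent uniform variable is attached to each point. By Theorem 1, solvability is thus restored by extra randomness revealed at the jump times only.

We turn to a one-dimensional Brownian motion $W$ and to the Markovian equation
$$
\begin{aligned}
dX_t&=b(t,X_t,Y_t,Z_t)\,dt+\sigma(t,X_t)\,dW_t,& X_0&=0,\\
dY_t&=-f(t,X_t,Y_t,Z_t)\,dt+Z_t\,dW_t+dY^\perp_t,\quad& Y_T&=g(X_T).
\end{aligned}\tag{2.3}
$$
A *weak solution* is a solution on some filtered space on which $W$ is a Brownian motion. Here $Y^\perp$ is a local martingale with $[Y^\perp,W]=0$, and $\int Z\,dW+Y^\perp$ is a martingale. The solution is *strong* if the filtration is generated by $W$.

**Theorem 3.** *Let $T>0$.*

(a) *There are deterministic $C_b^\infty$ coefficients $b(t,y)$, $\sigma(t)$, $f(t,x)$, $g(x)$, with $d=5$ and $k=4$, for which* (2.3) *has no strong solution. More precisely, in every weak solution $Y$ jumps almost surely at a certain fixed time.*

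(b) *There are deterministic $C_b^\infty$ coefficients, with $d=4$ and $k=3$, for which* (2.3) *has no weak solution.*

Thus nondegeneracy cannot be removed from the existence theorems of [11, 18]. Nor can the coefficients be allowed to be random: in (a), add a Brownian motion to $X$ and subtract it inside the coefficients.

**Corollary 4.** *Let $(\mathcal F_t)$ be the completed filtration of a Lévy process. The following are equivalent.*

(i) *Every equation* (2.2) *with bounded coefficients, continuous in $(x,y)$, has a solution.*

(ii) *Every equation* (2.2) *with smooth coefficients has a solution.*

(iii) *The process has no Gaussian part, and its Lévy measure is finite and has no atom.*

## 3. The structure of the solutions

In this section the hypotheses of Theorem 1 are in force.

### 3.1. Some basic facts

(a) *Uniform marks.* Let $u(D,t,\cdot)$ be the distribution function of $\phi(D,t,\cdot)$. It is continuous, so it maps $\phi(D,t,\cdot)$ to the uniform law on $(0,1)$, and the quantile function inverts it almost everywhere.

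Replace $\xi_n$ by $u(D_{S_n-},S_n,\xi_n)$. The old marks are almost surely recovered one after another from the new ones, so the filtration is unchanged. Composing the coefficients with the quantile functions preserves (A) and (B). A solution $(X,Y,Z')$ of the new equation gives one of the old equation, with $Z_t(e)=Z'_t(u(D_{t-},t,e))$.

We therefore assume that $E=(0,1)$ and that $\phi$ is Lebesgue measure. Then $\mathbb H_n\subset\mathbb R^{2n}$, and by (A) the law of $D_{S_n}$ on $\{S_n\le T\}$ is absolutely continuous.

(b) *Analytic sets.* Analytic subsets of standard Borel spaces are universally measurable. They are stable under countable unions and intersections, and under Borel images and preimages. Let $B\subset S\times S'$ be analytic. Then $B$ has a universally measurable selector, defined on its projection to $S$ [16, Theorem 18.1]. If $S'$ is a bounded interval, the set of $s$ whose section $B_s$ has full Lebesgue measure is analytic [16, Theorem 29.26].

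We represent $\zeta\in L^1((0,1);\mathbb R^k)$ by the limit of its dyadic averages, set to $0$ where the limit does not exist. Then $(\zeta,e)\mapsto\zeta(e)$ is Borel. For a continuous path $p$, we set $\dot p(t)=0$ where the derivative does not exist, so that $(p,t)\mapsto\dot p(t)$ is Borel.

(c) *Set-valued integrals.* Let $C(e)$, $e\in(0,1)$, be uniformly bounded nonempty compact subsets of a Euclidean space, with analytic graph. By (b), $C$ is a Lebesgue measurable set-valued map. The Lyapunov–Aumann theorem ([5], [4, Section 8.6]) states that the integrals of the measurable selections of $C$ form a nonempty compact *convex* set. Its support function is $\ell\mapsto\int_0^1\max_{v\in C(e)}\ell\cdot v\,de$.

### 3.2. Reduction to differential inclusions

Write $p=(x,y)$ and
$$\Psi(D,t,e,p,z)=\big(b,\,-f-\lambda(D,t)z\big),\qquad J(D,t,e,p,z)=(x+\gamma,\ y+z),$$
where $b,f,\gamma$ are evaluated at $(D,t,e,p,z)$. As in [10], while the history equals $D$ a solution should follow a deterministic path satisfying
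$$\dot p(t)=\int_0^1\Psi(D,t,e,p(t),z(t,e))\,de,\qquad y(T)=g(D,x(T)).\tag{3.1}$$
At a point $(t,e)$ it jumps to $J(D,t,e,p(t),z(t,e))$, and from there it must be possible to continue. We shall construct the sets of positions from which this is possible.

Let $\beta$ solve $-\dot\beta=K(1+3\beta)$ with $\beta(T)=K$. Put $K'=K(1+3\beta(0))$ and
$$\Sigma(t)=\{(x,y):|y|\le\beta(t)\}.$$

**Definition 5.** A *field* is an analytic set $G\subset\mathbb H\times\mathbb R^{d+k}$ whose sections $G_D$ are closed subsets of $\Sigma(t_D)$ with the following property:
$$\text{for every continuous }\Gamma:\mathbb R^k\to\mathbb R^d\text{ there is a }y\text{ with }(\Gamma(y),y)\in G_D.\tag{3.2}$$

The set of such $y$ is compact. Hence the intersection of a decreasing sequence of fields is a field.

For a field $G$, a time $t\in(t_D,T]$ and $p\in\Sigma(t)$, let
$$\mathcal Z^G(D,t,e,p)=\{z:\ J(D,t,e,p,z)\in G_{D\oplus(t,e)}\}.$$
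We say that $\zeta\in L^1((0,1);\mathbb R^k)$ *realizes* $v$ at $(D,t,p)$ if
$$\zeta(e)\in\mathcal Z^G(D,t,e,p)\ \text{ for almost all }e,\qquad v=\int_0^1\Psi(D,t,e,p,\zeta(e))\,de.$$
The set of vectors realized at $(D,t,p)$ is denoted by $F^G(D,t,p)$.

**Lemma 6.** (a) *The set of $(D,t,p,v,\zeta)$ such that $\zeta$ realizes $v$ is analytic, and so is the graph of $F^G$. Each $F^G(D,t,p)$ is nonempty, compact and convex. Its elements have the form*
$$v=\big(\bar b,\,-\bar f-\lambda(D,t)(\bar w-y)\big),\quad |\bar b|\le K'(1+|x|),\quad |\bar f|\le-\dot\beta(t),\quad |\bar w|\le\beta(t).\tag{3.3}$$

(b) *Let fields $G^j$ decrease to $G$, and fix $D$. Let continuous paths $p_j$, with $p_j(t)\in\Sigma(t)$, converge uniformly on $[t_D,T]$ to $p$. Let $v_j,v$ be integrable functions such that $v_j(t)\in F^{G^j}(D,t,p_j(t))$ a.e., and $\int_Iv_j\to\int_Iv$ for every interval $I$. Then $v(t)\in F^G(D,t,p(t))$ a.e.*

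*Proof.* (a) Analyticity follows from Section 3.1(b).

Apply (3.2) at the history $D\oplus(t,e)$, with $\Gamma(y')=x+\gamma(D,t,e,p,y'-y)$. This shows that $\mathcal Z^G(D,t,e,p)$ is nonempty. This set is closed and its elements satisfy $|y+z|\le\beta(t)$. Hence it is compact, and $|z|\le2\beta(t)$ on it. With (B), this gives (3.3), where $\bar w=y+\int_0^1\zeta(e)\,de$.

Section 3.1(c) applies to the images $C(e)$ of $\mathcal Z^G(D,t,e,p)$ under $\Psi(D,t,e,p,\cdot)$. By the selection theorem, every measurable selection of $C$ comes from one of $\mathcal Z^G$. So $F^G(D,t,p)$ is the integral of $C$, and is nonempty, compact and convex.

(b) Fix $\ell\in\mathbb R^{d+k}$. Let $h_j(t)$ and $h(t)$ be the values at $\ell$ of the support functions of $F^{G^j}(D,t,p_j(t))$ and $F^G(D,t,p(t))$. They are Lebesgue measurable, since their superlevel sets are analytic.

For fixed $(t,e)$, let $z_j$ maximize $\ell\cdot\Psi(D,t,e,p_j(t),\cdot)$ over $\mathcal Z^{G^j}(D,t,e,p_j(t))$. The sequence $z_j$ is bounded. If $z$ is a cluster point, then $J(D,t,e,p(t),z)$ belongs to each of the closed sets $G^i_{D\oplus(t,e)}$, so $z\in\mathcal Z^G(D,t,e,p(t))$. The upper limit of the maxima is therefore at most the maximum corresponding to $G$ and $p(t)$.

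Fatou's lemma in $e$ now gives $\limsup h_j(t)\le h(t)$. Since $|h_j(t)|\le C(1+\lambda(D,t))$, Fatou's lemma in $t$ gives
$$\int_I\ell\cdot v\,dt\le\limsup_j\int_Ih_j\,dt\le\int_Ih\,dt$$
for every interval $I$. Thus $\ell\cdot v\le h$ a.e. We conclude by letting $\ell$ range over a countable dense set, because $F^G$ has compact convex values. ∎

A *$G$-arc at $D$* is an absolutely continuous path $p=(x,y)$ on $[t_D,T]$ such that
$$p(t)\in\Sigma(t)\text{ for all }t,\qquad \dot p(t)\in F^G(D,t,p(t))\text{ a.e.},\qquad y(T)=g(D,x(T)).$$
We extend it by a constant to $[0,t_D]$. Let $\Phi G$ be the set of all pairs $(D,p(t_D))$, where $p$ is a $G$-arc at $D$. The existence theorem rests on the next lemma.

**Lemma 7.** *If $G$ is a field, so is $\Phi G$. The map $\Phi$ is increasing. If fields $G^j$ decrease to $G$, then $\bigcap_j\Phi G^j=\Phi G$.*

*Proof.* (1) Monotonicity is clear, and so is the inclusion $(\Phi G)_D\subset\Sigma(t_D)$.

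The pairs $(D,p)$ such that $p$ is a $G$-arc at $D$ form an analytic subset of $\mathbb H\times C([0,T];\mathbb R^{d+k})$. Indeed, the differential inclusion is an analytic condition by Lemma 6(a) and Section 3.1(b), and the other conditions are Borel. So $\Phi G$ is analytic.

(2) Fix $D$ and write $\lambda(t)=\lambda(D,t)$. For $r\ge0$, put $\bar r(t)=(1+r)e^{K'(t-t_D)}$. Let $\mathcal K_r$ be the set of absolutely continuous paths on $[t_D,T]$ with
$$1+|x|\le\bar r,\qquad|\dot x|\le K'\bar r,\qquad|y|\le\beta,\qquad|\dot y|\le K'+2\beta(0)\lambda.$$
This set is nonempty, convex, and compact for uniform convergence. By (3.3) and Gronwall's lemma, it contains every arc with $|x(t_D)|\le r$.

Suppose that $p_j$ is a $G^j$-arc at $D$ and that $p_j(t_D)\to q$. A subsequence converges uniformly, and by Lemma 6(b) the limit is a $G$-arc starting from $q$. Taking $G^j=G$, we see that $(\Phi G)_D$ is closed. Taking $p_j(t_D)=q$, we get the last claim of the lemma.

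(3) It remains to prove (3.2) for $\Phi G$. Given $\Gamma$, let $r=\max_{|y|\le\beta(0)}|\Gamma(y)|$. For $p\in\mathcal K_r$, let $\mathcal T(p)$ be the set of paths $\tilde p=(\tilde x,\tilde y)$ solving
$$\dot{\tilde p}=v+\big(0,\lambda(\tilde y-y)\big),\qquad\tilde x(t_D)=\Gamma(y(t_D)),\qquad\tilde y(T)=g(D,x(T)),$$
where $v$ is a measurable selection of $F^G(D,\cdot,p(\cdot))$. Such selections exist and form a convex set, and $\tilde p$ is an affine function of $v$. Hence $\mathcal T(p)$ is nonempty and convex.

In the notation of (3.3), $\dot{\tilde y}=-\bar f-\lambda(\bar w-\tilde y)$, so that
$$\tilde y(t)=e^{-\int_t^T\lambda}\,\tilde y(T)+\int_t^Te^{-\int_t^s\lambda}\big(\bar f(s)+\lambda(s)\bar w(s)\big)\,ds.$$
The function $\beta$ satisfies the same identity with $(K,-\dot\beta,\beta)$ in place of $(\tilde y(T),\bar f,\bar w)$. Therefore $|\tilde y|\le\beta$. The other three bounds defining $\mathcal K_r$ then follow from (3.3). Thus $\mathcal T(p)\subset\mathcal K_r$.

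Suppose that $\tilde p_j\in\mathcal T(p_j)$, and that both sequences converge uniformly. Then the integrals of $v_j=\dot{\tilde p}_j-(0,\lambda(\tilde y_j-y_j))$ over intervals converge. By Lemma 6(b) and the continuity of $\Gamma$ and $g$, the graph of $\mathcal T$ is closed.

By the Kakutani–Fan–Glicksberg theorem, there is a $p\in\mathcal T(p)$. This path is a $G$-arc with $x(t_D)=\Gamma(y(t_D))$. ∎

## 4. A counter-example

In this section the filtration is arbitrary. We construct an equation whose solutions must toss a coin exactly at a prescribed stopping time.

Fix a smooth odd function $\chi$ such that $\chi(u)=u$ on $[-2,2]$, $0\le\chi'\le1$, and $\chi'$ has compact support. A *weight* on an open interval is a probability density on $\mathbb R$ which is positive exactly on that interval and has a smooth square root. Let $0<t_0<t_1<T$.

**Lemma 8.** (a) *Let $I'\subset\mathbb R$ be a closed interval, possibly unbounded. Let $\psi$ be a function on $(0,\infty)\times I'$ which is $C_b^\infty$ on $I\times I'$ for every compact interval $I\subset(0,\infty)$. Then there is a $C_b^\infty$ function $\delta:\mathbb R\to[0,1]$, positive exactly on $(0,\infty)$, such that $\delta(p)\psi(p,v)$, extended by $0$ for $p\le0$, is $C_b^\infty$.*

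(b) *Let $\tau\le t_1$ be a stopping time and $a$ a weight on $(0,T-t_1)$. Let $\delta\in[0,1]$ and $\theta\in[-1,1]$ be $\mathcal F_\tau$-measurable. Suppose that*
$$U=\int_0^{T-t_1}a(r)\Theta_{\tau+r}\,dr,\qquad\Theta_t=\mathbb E\big((1-\delta)\chi(U)+\delta\theta\mid\mathcal F_t\big).$$
*Then $U=\Theta_\tau=\Theta_T$ a.s., and $U=\theta$ a.s. on $\{\delta>0\}$.*

(c) *Let $c\ge0$ be a bounded variable, $a$ a weight on $(0,t_0)$, and $P=\int_0^{t_0}a(t)\,\mathbb E(c\mid\mathcal F_t)\,dt$. If $c\le P/2$ a.s. on $\{P>0\}$, then $c=0$ a.s.*

*Proof.* (a) Take smooth functions $\delta_j\ge0$, $j\ge1$, with compact supports in $(0,\infty)$, whose positivity sets cover $(0,\infty)$. Multiply them by small positive constants so that $\delta_j$ and $\delta_j\psi$ have $C^j$ norm at most $2^{-j}$. Put $\delta=\sum_j\delta_j$.

(b) Put $\varphi(r)=\|\Theta_{\tau+r}-\Theta_\tau\|_2$ and $\varphi^*=\|\Theta_T-\Theta_\tau\|_2$. Then $\varphi\le\varphi^*$, and $\varphi(r)\to0$ as $r\downarrow0$ by right-continuity. Since $\Theta_\tau$ is the orthogonal projection of $\Theta_T$ on $L^2(\mathcal F_\tau)$,
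$$\varphi^*\le\big\|\Theta_T-(1-\delta)\chi(\Theta_\tau)-\delta\theta\big\|_2\le\|U-\Theta_\tau\|_2\le\int a(r)\varphi(r)\,dr.$$
If $\varphi^*>0$, the last integral is strictly smaller than $\varphi^*$. Hence $\varphi^*=0$, which proves the first claim. As $\chi(\theta)=\theta$, it follows that $|U-\theta|\le(1-\delta)|U-\theta|$. This proves the second claim.

(c) On $\{P=0\}$, right-continuity gives $\mathbb E(c\mid\mathcal F_{t_0/2})=0$, and hence $c=0$ a.s. there. So $c\le P/2$ a.s. on all of $\Omega$. Since $\mathbb Ec=\mathbb EP$, the result follows. ∎

Now suppose that we are given:

- a stopping time $\tau$ with values in $[t_0,t_1]$;
- an event $H\in\mathcal F_\tau$ with $H\subset\{\tau>t_0\}$ and $\mathbb P(H)>0$;
- an $\mathcal F_\tau$-measurable variable $V$ with $|V|\le1$.

We consider two conditions.

**(O₁)** For each $s\in[t_0,t_1)$, the random measure $\mathbb P(\{V\in\cdot\}\cap H\cap\{s<\tau\}\mid\mathcal F_s)$ is a.s. absolutely continuous.

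**(O₂)** Every $\mathcal F_\tau$-measurable variable coincides a.s. on $H$ with an $\mathcal F_{\tau-}$-measurable variable.

Assume (O₁). Let $\rho(u)=(u,1-2u^2)$. Then $|\rho|^2\ge7/16$, so $|\rho|>1/2$. Moreover $\rho(\sin v)=(\sin v,\cos2v)$. For real $n>0$, put
$$m_s(n)=1_{\{s<\tau\}}\,\mathbb E\big(1_H\,\rho(\sin nV)\mid\mathcal F_s\big).$$
We take a version which is càdlàg in $s$ and Lipschitz in $n$, by extension from rational $n$.

By (O₁) and the Riemann–Lebesgue lemma, for each $s\in[t_0,t_1)$ we have $m_s(n)\to0$ a.s. as $n\to\infty$. Let $a_1,a_2,a_3$ be weights on $(0,t_0)$, $(t_0,t_1)$ and $(0,T-t_1)$. By dominated convergence, as $j\to\infty$,
$$\eta_j:=\mathbb E\Big(\int a_2(s)\sup_{n\ge j}|m_s(n)|^2\,ds\,\Big|\,\mathcal F_{t_0}\Big)\downarrow0\quad\text{a.s.}$$

By Egorov's theorem, the convergence is uniform on some $H_0\in\mathcal F_{t_0}$ with $\mathbb P(H\cap H_0)>0$. Replacing $H$ by $H\cap H_0$ multiplies $\eta_j$ by $1_{H_0}$ and preserves each of (O₁) and (O₂). So we may assume that $\|\eta_j\|_\infty\to0$.

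For $p>0$, let $j(p)$ be the least positive integer $j$ with $\|\eta_j\|_\infty\le p/2$. This function is locally bounded on $(0,\infty)$, so there is a smooth function $n(p)\ge j(p)$. Let $\delta$ be given by Lemma 8(a) for $\psi(p,v)=\sin(n(p)v)$, $|v|\le1$.

Our equation has the unknowns $X=(P,R,U)$ and $Y=(Q,M,\Theta)$, both in $\mathbb R\times\mathbb R^2\times\mathbb R$:
$$
\begin{aligned}
P_t&=\int_0^ta_1(s)Q_s\,ds,& Q_t&=\mathbb E\Big(\int_t^Ta_2(s)\chi(|R_s|^2)\,ds\,\Big|\,\mathcal F_t\Big),\\
R_t&=\int_0^{t\wedge\tau}a_2(s)M_s\,ds,& M_t&=\mathbb E\big(1_H\,\rho(\chi(U_T))\mid\mathcal F_t\big),\\
U_t&=\int_0^ta_3(s-\tau)\Theta_s\,ds,\ & \Theta_t&=\mathbb E\big((1-\delta(P_T))\chi(U_T)+\delta(P_T)\sin(n(P_T)V)\mid\mathcal F_t\big).
\end{aligned}\tag{4.1}
$$
It has the form
$$X_t=\int_0^t\Lambda_sY_s\,ds,\qquad Y_t=\mathbb E\Big(g(X_T)+\int_t^Tf(s,X_s)\,ds\,\Big|\,\mathcal F_t\Big),\tag{4.2}$$
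where $f,g$ are smooth and $\Lambda$ is a bounded predictable diagonal matrix with nonnegative entries.

The bounds on $f$ and $g$ give an a priori bound on $Y$. We may therefore cut off $y$ smoothly in the drift $\Lambda_sy$ without changing the solutions. This produces an equation (2.2) with smooth coefficients.

The variable $P_T$ measures the size of $M$ before $\tau$. If it is positive, the last line of (4.1) creates oscillations which make that size smaller than $P_T$. This is the mechanism of the following proof.

**Proposition 9.** *Under* (O₁)*, every solution of* (4.1) *satisfies almost surely*
$$M=0\ \text{ on }[t_0,\tau),\qquad |M_\tau|>1/2\ \text{ on }H,\qquad M_\tau=0\ \text{ outside }H.\tag{4.3}$$
*If* (O₂) *also holds, there is no solution.*

*Proof.* The variable $P:=P_T=P_{t_0}$ is nonnegative and $\mathcal F_{t_0}$-measurable. By Lemma 8(b), $U_T$ is $\mathcal F_\tau$-measurable. So $M_\tau=1_H\rho(\chi(U_T))$, which gives the last two assertions of (4.3).

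On $\{P>0\}$ the same lemma gives $U_T=\sin(n(P)V)$. On this event we thus have $1_{\{s<\tau\}}M_s=m_s(n(P))$ for $s\ge t_0$. By Jensen's inequality,
$$|R_t|^2\le\int a_2(s)\,|m_s(n(P))|^2\,ds\qquad\text{for all }t.$$
Since $\chi(u)\le u$ for $u\ge0$, we obtain $Q_{t_0}\le\eta_{j(P)}\le P/2$ on $\{P>0\}$.

The process $Q$ is a martingale on $[0,t_0]$, so Lemma 8(c) yields $Q_{t_0}=0$. Hence $R=0$ on $[t_0,t_1]$. By right-continuity, $M=0$ on $[t_0,\tau)$.

Let $B\in\mathcal F_s$. For $s\ge t_0$, optional stopping gives
$$\mathbb E(M_\tau1_{B\cap\{s<\tau\}})=\mathbb E(M_s1_{B\cap\{s<\tau\}})=0.$$
The left side also vanishes for $s<t_0$, because $M_\tau=0$ outside $\{t_0<\tau\}$. The sets $B\cap\{s<\tau\}$ form a $\pi$-system which contains $\Omega$ and generates $\mathcal F_{\tau-}$. Therefore $\mathbb E(M_\tau\mid\mathcal F_{\tau-})=0$.

Under (O₂) we can write $M_\tau=1_H\zeta$ with $\zeta$ bounded and $\mathcal F_{\tau-}$-measurable. Then
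$$0=\mathbb E(M_\tau\cdot\zeta)=\mathbb E|M_\tau|^2\ge\mathbb P(H)/4,$$
a contradiction. ∎

## 5. Proof of the main results

**Proof of Theorem 1.** We work with uniform marks. The sections $G^0_D=\Sigma(t_D)$ define a field which contains all others. By Lemma 7, the fields $G^{j+1}=\Phi G^j$ decrease to a field $G$ with $\Phi G=G$.

Section 3.1(b) provides two universally measurable maps. The first assigns to each $(D,q)\in G$ a $G$-arc $\mathbf p(D,q)$ at $D$ starting from $q$. The second assigns to each $(D,t,p,v)$ in the graph of $F^G$ a function $\boldsymbol\zeta(D,t,p,v)$ which realizes $v$.

By (3.2) with $\Gamma\equiv x_0$, there is a point $q_\emptyset=(x_0,y_0)\in G_\emptyset$. We proceed by forward induction. Suppose that $D\mapsto q_D$ is Borel on $\mathbb H_n$, with $q_D\in G_D$ for Lebesgue almost all $D$.

Let $p_D$ be a Borel version of $\mathbf p(D,q_D)$. Let $z_D(t,\cdot)$ be a Borel version, for the measure $dD\,dt$, of $\boldsymbol\zeta(D,t,p_D(t),\dot p_D(t))$, chosen with $|z_D|\le2\beta(0)$ everywhere. Put
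$$q_{D\oplus(t,e)}=J\big(D,t,e,p_D(t),z_D(t,e)\big).$$
This is a Borel function on $\mathbb H_{n+1}$. By Fubini's theorem it belongs to $G_{D\oplus(t,e)}$ almost everywhere, so the induction continues.

For every $n$ and almost all $D\in\mathbb H_n$, we have $p_D(t_D)=q_D$, and $(p_D,z_D)$ solves (3.1). The law of $D_{S_n}$ is absolutely continuous. Hence these properties hold almost surely for each of the finitely many histories visited by $\mu$. Define
$$(X_t,Y_t)=p_{D_t}(t),\qquad Z_t(e)=z_{D_{t-}}(t,e).$$
The initial value of $X$, the derivatives between the points, the jumps, and the terminal value of $Y$ are then those required by (2.1).

Finally, $Y$ and $Z$ are bounded. By (2.1) and (B), the local martingale $\int Z\,d(\mu-\nu)$ is bounded, so it is a martingale. ∎

**Proof of Theorem 2.** The set $\{(D,t,e):\phi(D,t,\{e\})>0\}$ is Borel with countable sections. By the Lusin–Novikov theorem [16, Theorem 18.10], there is a Borel function $e^*(D,t)$ which is an atom of $\phi(D,t,\cdot)$ whenever there is one.

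The expected number of points with $\xi_n=e^*(D_{S_n-},S_n)$ is
$$\mathbb E\int_0^T\phi_t(\{e^*(D_{t-},t)\})\,\lambda_t\,dt>0.$$
There is a.s. no point at time $T$. So for some $n$ and some $0<t_0<t_1<T$, the event
$$H=\{t_0<S_n<t_1,\ \xi_n=e^*(D_{S_n-},S_n)\}$$
has positive probability. Take $\tau=(S_n\vee t_0)\wedge t_1$ and $V=\tau/T$.

Sets in $\mathcal F_s\otimes\mathcal B((s,T])$ are predictable. By (A), the measure $\mathbb P(d\omega)\mu(\omega,dt,E)$ is therefore absolutely continuous with respect to $\mathbb P\otimes dt$ on this $\sigma$-field. Thus the conditional law of $S_n$ given $\mathcal F_s$ has a density on $(s,T]$, which gives (O₁).

On $H$, an $\mathcal F_\tau$-measurable variable is a function of $D_{S_n}=D_{\tau-}\oplus(\tau,e^*(D_{\tau-},\tau))$. The right side is $\mathcal F_{\tau-}$-measurable, which gives (O₂). Proposition 9 completes the proof. ∎

**Proof of Theorem 3.** (a) Fix $0<t_0<t_1<T$. Add to (4.1) the forward component $X^0_t=\int_0^ta_2(s)\,dW_s$, and take
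$$\tau=t_1,\qquad H=\Omega,\qquad V=\tanh X^0_T.$$

On any filtered space on which $W$ is a Brownian motion, the conditional law of $X^0_T$ given $\mathcal F_s$ is a nondegenerate Gaussian for $s<t_1$. So (O₁) holds. Moreover, $m_s(n)$ is a fixed function of $(s,n,X^0_s)$, and $X^0$ is independent of $\mathcal F_{t_0}$. Hence the $\eta_j$ are constants which do not depend on the space.

It follows that $H$ need not be reduced, and that $n(\cdot)$ and $\delta$ can be fixed once and for all. After cutting off $y$ in the drift, we have an equation (2.3) of the stated form. By (4.3), in every weak solution $M$ jumps at time $t_1$ almost surely. This is impossible in a Brownian filtration.

(b) By scaling we may take $T=4$. Let $a\le2$ be a weight on $(0,1)$, and now put $a_i(t)=a(t-i+1)$ for $i=1,\dots,4$. For $n>0$, let
$$I^n=\int_2^3a_3(t)\sin(nt)\,dW_t,\qquad N^n_t=\mathbb E\big(\tanh'(I^n)\mid\mathcal F_t\big),\qquad Z^n_t=a_3(t)\sin(nt)N^n_t.$$
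By Itô's formula, $Z^n$ is the integrand of the martingale $\mathbb E(\tanh I^n\mid\mathcal F_t)$ with respect to $W$. It satisfies $|Z^n|\le2$ and is independent of $\mathcal F_2$. Its law does not depend on the filtered space.

We claim that there are positive constants $s_0,n_0,C$ such that, for $n\ge n_0$ and $t\in[2,3]$,
$$\mathbb E\int_2^3a_3(s)(Z^n_s)^2\,ds\ge s_0,\qquad\mathbb E\Big(\int_2^ta_3(s)Z^n_s\,ds\Big)^2\le\frac{C^2}{n^2}.\tag{5.1}$$

The first quantity is at least $(\mathbb E\tanh'I^n)^2\int a_3(s)^3\sin^2(ns)\,ds$. The variable $I^n$ is a centered Gaussian with variance at most $4$, and the integral tends to $\frac12\int a^3$. This proves the first estimate.

For the second, the function $w(s)=\int_s^ta_3(r)^2\sin(nr)\,dr$ is bounded by $C/n$. Integration by parts gives
$$\int_2^ta_3Z^n\,ds=w(2)N^n_2+\int_2^tw\,dN^n.$$
The estimate follows, since the martingale $N^n$ is bounded by $1$.

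Put $n(p)=n_0+C\sqrt{2/p}$. Let $\delta_1$ be given by Lemma 8(a) for $\sin(n(p)t)$, $t\in[0,4]$. Then let $\delta$ be given by the same lemma for $\tanh(v/\delta_1(p))$, $v\in\mathbb R$. Let $\psi\ge0$ be smooth and supported in $(-s_0,s_0)$, with $\psi(0)>0$.

The forward unknowns $(P,V,R,U)$ start from $0$. The backward unknowns are $(Q,S,\Theta)$, and $Z$ denotes the integrand of $\Theta$ with respect to $W$. The system is
$$dP=a_1Q\,dt,\quad dV=\delta_1(P)\,a_3\sin(n(P)t)\,dW,\quad dR=a_3\chi(Z)\,dt,\quad dU=a_4\Theta\,dt,$$
$$
\begin{aligned}
Q_t&=\mathbb E\Big(\int_t^T\big(a_2(s)\psi(S_s)+a_3(s)\chi(R_s)^2\big)\,ds\,\Big|\,\mathcal F_t\Big),\\
S_t&=\mathbb E\Big(\int_t^Ta_3(s)\chi(Z_s)^2\,ds\,\Big|\,\mathcal F_t\Big),\\
\Theta_t&=\mathbb E\big((1-\delta(P_T))\chi(U_T)+\delta(P_T)\tanh(V_T/\delta_1(P_T))\mid\mathcal F_t\big).
\end{aligned}
$$
After cutting off the a priori bounded variables $Q$ and $\Theta$ in the drifts, this is an equation (2.3) with $C_b^\infty$ coefficients.

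Suppose that it has a weak solution. Then $P_T=P_1\ge0$. On $\{P_1>0\}$, Lemma 8(b) with $\tau=3$ gives $\Theta_T=\tanh I^{n(P_1)}$, so $Z=Z^{n(P_1)}$ a.e. on $(2,3)$. By (5.1), on this event we have $S\ge s_0$ on $[1,2]$, and consequently
$$Q_1\le C^2/n(P_1)^2\le P_1/2.$$

Lemma 8(c) yields $Q_1=0$ a.s. Hence $R=0$ on $[2,3]$, so $Z=0$ a.e. on $(2,3)$, and so $S=0$. But then $Q_1\ge\psi(0)>0$, a contradiction. ∎

**Proof of Corollary 4.** Under (iii), the filtration is generated by the jump measure, which satisfies (A) and has diffuse marks. Theorem 1 gives (i), and (i) implies (ii).

Suppose that (iii) fails. If there is no Gaussian part and the Lévy measure is finite, this measure has an atom, and Theorem 2 applies.

In all other cases the increments of the Lévy process $L$ have atomless laws [27, Theorem 27.4]. Fix $0<t_0<t_1<T$ and times $t_0=s_1<s_2<\cdots$ increasing to $t_1$. For each $j$ there is a Borel function $V_j$ of $L_{s_{j+1}}-L_{s_j}$ which is uniform on $[0,1]$. Take
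$$\tau=t_1,\qquad H=\Omega,\qquad V=\sum_{j\ge1}2^{-j}V_j.$$

If $s<s_j$, then $V_j$ is independent of the $\sigma$-field generated by $\mathcal F_s$ and the other $V_i$. This gives (O₁). Condition (O₂) holds because $\mathcal F_{t_1}=\mathcal F_{t_1-}$. By Proposition 9, (ii) fails. ∎

**Remark 10.** Theorem 1 does not extend to the type II generators of [10], which may be nonlinear functions of $\int_EZ_s(e)\phi_s(de)$.

To see this, let $\lambda>0$ and $\phi$ be constant, with $\phi$ arbitrary. In (4.1) take $\tau=(S_1\vee t_0)\wedge t_1$, $H=\{t_0<S_1<t_1\}$ and $V=\tau/T$. Each $\eta_j$ is a constant multiple of $1_{\{S_1>t_0\}}$, so $H$ need not be reduced. Add to the integrand defining $Q$ the term
$$a_2(s)1_{\{s\le\tau\}}\,\psi\Big(M_{s-}+\int_EZ^M_s(e)\,\phi(de)\Big).$$
Here $Z^M$ is the integrand of $M$, and $\psi\ge0$ is smooth, supported in the ball of radius $1/2$, with $\psi(0)>0$.

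On $\{P>0\}$, the argument of $\psi$ equals $\rho(\sin(n(P)s/T))$ for almost all $s\in(t_0,\tau)$, so the new term vanishes. The proof of Proposition 9 therefore still gives $Q_{t_0}=0$ and $M=0$ on $[t_0,\tau)$. On that interval $\dot M=-\lambda\int_EZ^M\,d\phi$, so the argument of $\psi$ is $0$ a.e. This contradicts $Q_{t_0}=0$.

## 6. Application to mean field games

An equilibrium of a mean field game with common noise is called *strong* if the flow of distributions of the players is adapted to that noise. Carmona, Delarue and Lacker [9] construct weak equilibria in general, and strong ones under monotonicity. They also give an example without strong equilibrium, which rests on a common volatility that is merely continuous in the measure. For finitely many states, known results concern shocks at deterministic times [6], monotone data [7], or a bounded number of shocks and a short horizon [23].

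Let $(\mathcal F_t)$ be the filtration of the common noise. Each player moves in a finite set and controls her jump intensities, as in the control problem of [10, Section 6]. Suppose that she is in state $i$, that she uses the action $a\in\mathbb A$, and that the population has distribution $m$. She then jumps to $j\ne i$ at rate $q_{ij}(t,m,a)\ge0$ and pays the running cost $l_i(t,m,a)$. Her terminal cost is $h_i(m)$. The initial distribution $m_0$ is given.

**Assumption (C).** The set $\mathbb A$ is a nonempty compact convex subset of a Euclidean space. The data $q,l$ are predictable and $h$ is $\mathcal F_T$-measurable. They are bounded, and continuous in $(m,a)$. Moreover, $q$ is affine and $l$ is strictly convex in $a$.

A *strategy* is a family $\alpha=(\alpha^i)$ of predictable $\mathbb A$-valued processes, one for each state. Let $q(t,m,\alpha_t)$ be the rate matrix whose $i$th row uses the action $\alpha^i_t$. Given a continuous adapted flow $m$, the law $\pi$ of the player conditionally on the common noise, and her cost, are given by
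$$\dot\pi_t=\pi_t\,q(t,m_t,\alpha_t),\qquad\pi_0=m_0,$$
$$\mathcal J_m(\alpha)=\mathbb E\Big(\int_0^T\sum_i\pi^i_t\,l_i(t,m_t,\alpha^i_t)\,dt+\pi_T\cdot h(m_T)\Big).$$
The flow $m$ is a *strong equilibrium* if $\pi=m$ for some minimizer $\alpha$ of $\mathcal J_m$.

**Theorem 11.** *Let the common noise be a marked point process satisfying* (A)*, or a Lévy process.*

(a) *If the marks are diffuse, respectively if condition* (iii) *of Corollary 4 holds, every game satisfying* (C) *has a strong equilibrium.*

(b) *In all other cases, there is a game with eight states which satisfies* (C)*, has data smooth in $m$, and has no strong equilibrium.*

*Proof.* Put
$$\mathcal L_i(t,m,y,a)=l_i(t,m,a)+\sum_{j\ne i}q_{ij}(t,m,a)(y_j-y_i).$$
Let $\mathcal H_i(t,m,y)$ be its minimum over $a$, and $\hat a_i(t,m,y)$ its unique minimizer. Both are predictable and continuous in $(m,y)$. Moreover, $\mathcal H$ is uniformly Lipschitz in $y$ and bounded at $y=0$. Consider the system
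$$\dot m_t=m_t\,q\big(t,m_t,\hat a(t,m_t,Y_t)\big),\qquad Y_t=\mathbb E\Big(h(m_T)+\int_t^T\mathcal H(s,m_s,Y_s)\,ds\,\Big|\,\mathcal F_t\Big),\tag{6.1}$$
with initial value $m_0$.

For any flow $m$, the second equation has a unique bounded solution $Y$, by Picard iteration. The product rule applied to $\pi\cdot Y$ gives, for every strategy,
$$\mathcal J_m(\alpha)=m_0\cdot\mathbb EY_0+\mathbb E\int_0^T\sum_i\pi^i_t\big(\mathcal L_i(t,m_t,Y_t,\alpha^i_t)-\mathcal H_i(t,m_t,Y_t)\big)\,dt.$$
The integrand is nonnegative, and it vanishes a.e. for the strategy $\hat a(t,m_t,Y_{t-})$. So $\alpha$ is optimal if and only if, for each $i$, we have $\alpha^i_t=\hat a_i(t,m_t,Y_t)$ a.e. on $\{\pi^i_t>0\}$. Hence $m$ is a strong equilibrium if and only if $(m,Y)$ solves (6.1).

(a) Extend the data to all vectors $m$ by composing them with the projection onto the simplex. Then (6.1) satisfies (B), and Theorem 1 gives a solution. Its component $m$ stays in the simplex, because it solves a Kolmogorov equation with bounded rates.

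(b) The proofs of Theorem 2 and Corollary 4 provide an equation (4.2) in dimension $4$ which has no solution. We encode it in a game.

The states are $(j,\pm)$, $1\le j\le4$, each with initial mass $1/8$, and $\mathbb A=[-1,1]$. For a small $\varepsilon>0$, put
$$c_j(t)=\big(2\varepsilon e^{-4t}\Lambda^{jj}_t\big)^{1/2}\le1,\qquad\mathsf x^j(t,m)=\varepsilon^{-2}e^{2t}\big(m^{j,+}-m^{j,-}\big).$$
The only transitions are from $(j,\pm)$ to $(j,\mp)$, at rate $1\mp c_j(t)a$. Every player pays the running cost $a^2/2$. In state $(j,-)$ she pays in addition the running cost $\varepsilon e^{2t}f^j(t,\mathsf x(t,m))$ and the terminal cost $\varepsilon e^{2T}g^j(\mathsf x(T,m))$. There is no terminal cost in state $(j,+)$.

Suppose that $(m,Y)$ solves (6.1), and put $\Delta^j=Y^{j,-}-Y^{j,+}$. In both states $(j,\pm)$, the part of $\mathcal L$ which depends on $a$ is $a^2/2-c_j\Delta^ja$. Therefore
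$$\mathcal H_{j,-}-\mathcal H_{j,+}=-2\Delta^j+\varepsilon e^{2t}f^j.$$
It follows that $\mathsf X_t=\mathsf x(t,m_t)$ and $\mathsf Y_t=\varepsilon^{-1}e^{-2t}\Delta_t$ satisfy the backward equation in (4.2).

In particular, $\mathsf Y$ is bounded independently of $\varepsilon$. For $\varepsilon$ small enough we thus have $|\Delta^j|\le1$, so the optimal action in both states is $c_j\Delta^j$. Since $m^{j,+}+m^{j,-}=1/4$,
$$\frac d{dt}\big(m^{j,+}-m^{j,-}\big)=-2\big(m^{j,+}-m^{j,-}\big)+\tfrac12c_j^2\Delta^j.$$
This means that $\dot{\mathsf X}=\Lambda\mathsf Y$. As $\mathsf X_0=0$, the pair $(\mathsf X,\mathsf Y)$ solves (4.2), a contradiction. ∎

Strong equilibria can also fail to exist for diffusion models with smooth data and additive noise.

**Proposition 12.** *There is a mean field game in $\mathbb R^5$ with additive Brownian common noise, nondegenerate individual noise, a drift linear in the control and a quadratic control cost, which has no strong equilibrium. Its remaining costs are linear in the state, with coefficients that are $C_b^\infty$ functions of time and of the mean of the population.*

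*Proof.* Take the deterministic $a_2,\Lambda,f,g$ from the proof of Theorem 3(a). The matrix $\Lambda^{1/2}$ is smooth, by the definition of a weight. Let $(B^0,B')$ be a Brownian motion in $\mathbb R\times\mathbb R^4$, independent of the common noise $W$.

The state $(\zeta^0,\zeta')$ of a player starts from $0$ and follows
$$d\zeta^0_t=a_2(t)\,dW_t+dB^0_t,\qquad d\zeta'_t=\Lambda_t^{1/2}\alpha_t\,dt+dB'_t.$$
Given the mean $X$ of the population, adapted to $W$, she minimizes
$$\mathbb E\Big(\int_0^T\big(\tfrac12|\alpha_t|^2-\zeta'_t\cdot f(t,X_t)\big)\,dt-\zeta'_T\cdot g(X_T)\Big)$$
over square integrable controls which are progressive with respect to $(W,B^0,B')$.

Define $Y$ by the second formula in (4.2), in the filtration of $W$. By Fubini's theorem and independence, the cost equals
$$\mathbb E\int_0^T\big(\tfrac12|\alpha_t|^2-\alpha_t\cdot\Lambda_t^{1/2}Y_t\big)\,dt.$$
Its unique minimizer is $\alpha=\Lambda^{1/2}Y$. In a strong equilibrium, $X_t$ is the conditional mean of the optimal state given $W$. Then $(X,Y)$ is a strong solution of the equation of Theorem 3(a), which is impossible. ∎
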